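\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GCM}{\mathrm{GCM}}
\newcommand{\op}{o_{\mathrm{P}}}
\newcommand{\indist}{\stackrel{d}{\longrightarrow}}

\title{A short proof of the pointwise limit theorem\\ for generalized Grenander-type estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Westling and Carone obtained the pointwise limit distribution of monotone estimators built from a greatest convex minorant on a data-dependent transformation of the domain. Existing proofs rely on a switch relation, a tightness argument for an argmin, and an argmax continuous mapping theorem. We give a proof that uses none of these. The estimator maximizes a concave function whose values are infima, and the limit theorem follows by comparing two of these values at a time. We also show that the original statement is false in three exceptional situations. We exclude these by three conditions, none of which can be dropped. Two of them hold automatically when the limit process has stationary increments, and the third holds automatically when the target is non-negative or the estimator is computed from the usual cumulative sum diagram. One of the five original conditions is not needed.
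\end{abstract}

\section{Introduction}

\subsection{Background}

Many estimators of a monotone function are slopes of the greatest convex minorant (GCM) of an estimated primitive. The prototype is the density estimator of \citet{grenander}, whose cube-root limit was found by \citet{rao}. \citet{brunk} treated isotonic regression. \citet{wc}, hereafter WC, placed these and many newer estimators in one class by allowing the minorant to be taken after a random change of the horizontal axis. Their main result, Theorem~3, gives the pointwise limit distribution for this class. We refer throughout to the arXiv version of their article.

There are two established routes to results of this generality. The first truncates the minorant to a shrinking interval and shows that its slope is barely affected. \citet{ah} developed this route for an untransformed domain. The second uses the switch relation of \citet{groeneboom} to turn a statement about the slope into one about the location of a minimum. WC take the second route, combining a generalized switch relation with a consistency argument, a rate theorem and an argmax continuous mapping theorem. \citet{cjn}, whose treatment is the closest to ours in scope, showed that this switch relation requires a further hypothesis. They obtain the limit theorem for Brownian limit processes from a corrected relation, the argmax theorem for varying domains of \citet{cox}, and a lemma on the continuity of the distribution function of the limiting argmin.

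\subsection{Contribution and organization of the article}

Much of the work in these proofs arises because the location of a minimum is unstable: it need not exist or be unique, and it does not vary continuously with the function. The value of an infimum, in contrast, is Lipschitz in the supremum norm. We use the fact that the slope at $t$ of the GCM of a function $f$ maximizes the concave function
\[
b\mapsto \inf_u\,\{f(u)-b(u-t)\}.
\]
To show that the maximizer of a concave function exceeds $b$, it is enough to find a larger value to the right of $b$. The limit theorem therefore reduces to a comparison of two infima. For this comparison, we need only the Markov inequality, Fatou's lemma and the portmanteau theorem.

The ingredients are classical. The variational description of the slope is conjugate duality \citep[Theorem~23.5]{rockafellar}, which \citet{balabdaoui} used to prove the switch relation. The use of convexity to pass from values of a criterion to its optimizer is familiar from M-estimation \citep{hp}, and \citet{ferger} gives one-sided results for non-unique optimizers. Our tail bound is the usual dyadic peeling, as in \citet{kp}. Our contribution is to apply the convexity argument directly to the conjugate, which to our knowledge has not been done for this theorem.

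Section~\ref{sec:setup} defines the estimators. Section~\ref{sec:general} states the general limit theorem, and Section~\ref{sec:stationary} specializes it to stationary increments. Section~\ref{sec:examples} gives the counterexamples to the original statement, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the Appendix, and they use no result of WC.

\section{Generalized Grenander-type estimators}\label{sec:setup}

For a real function $f$ on $U\subseteq\R$, let $\GCM_U(f)$ be the largest convex function on the convex hull of $U$ that does not exceed $f$ on $U$. We write $\partial_-$ and $\partial_+$ for left and right derivatives. For a non-decreasing, right-continuous $\Phi$ on an interval $I$, we write $\Phi^-(u):=\inf\{z\in I:\Phi(z)\ge u\}$.

The target $\theta_0$ is a bounded non-decreasing function on $I$. Given a non-decreasing, right-continuous transformation $\Phi_0:I\to[0,u_0]$ with $u_0<\infty$, let
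\[
\Gamma_0(z):=\int_0^{\Phi_0(z)}\theta_0(\Phi_0^-(u))\,du .
\]
Let $\Gamma_n$, $\Phi_n$ and $u_n$ estimate $\Gamma_0$, $\Phi_0$ and $u_0$, where $\Phi_n$ is non-decreasing and right-continuous and $u_n\to u_0$ in probability. Put $J_n:=[0,u_n]$, $I_n:=\Phi_n^-(J_n)$ and $\Psi_n:=\Gamma_n\circ\Phi_n^-$. As in WC, it is understood that $I_n\subseteq I$ and that $\Psi_n$ is bounded on $J_n$. The estimator is
\begin{equation}\label{eq:estimator}
\theta_n(x):=\partial_-\GCM_{U_n}(\Psi_n)(\Phi_n(x)).
\end{equation}

We treat two choices of $U_n$ at once. The \emph{graph version}, $U_n=J_n$, is the formal definition in WC. The \emph{diagram version}, $U_n=J_n\cap\Phi_n(I)$, uses only points of the form $(\Phi_n(z),\Gamma_n(z))$ with $z\in I_n$. This is how WC describe the estimator when $\Phi_n$ is a step function, and it is the usual construction of isotonic regression. The two versions can differ because of the \emph{overshoot}
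\[
\Delta_n(u):=\Phi_n(\Phi_n^-(u))-u,\qquad u\in J_n,
\]
which is non-negative and vanishes for $u\in\Phi_n(I)$.

\section{General results}\label{sec:general}

Throughout, $x$ is an interior point of $I$ at which $\Phi_0$ is continuously differentiable with $\Phi_0'(x)>0$, and
\[
|\theta_0(x+h)-\theta_0(x)|/|h|^\alpha\longrightarrow\pi_0(x)\quad\text{as }h\to0
\]
for some $\alpha>0$ and $\pi_0(x)\in(0,\infty)$. We abbreviate
\[
p:=\Phi_0'(x),\qquad q:=\alpha+1,\qquad a:=\pi_0(x)\,p/q .
\]
For a sequence $c_n\to\infty$, define
\[
R_n:=(\Gamma_n-\Gamma_0)-\theta_0(x)(\Phi_n-\Phi_0),\qquad W_n(v):=c_n^{q}\,[R_n(x+v/c_n)-R_n(x)].
\]
We use the following conditions of WC, with their labels. Where measurability is in doubt, probabilities and expectations are outer or inner, as in \citet{vw}.
\begin{description}[style=multiline,leftmargin=1.2cm]
\item[(A1)] There is a process $W$ with almost surely lower semi-continuous paths such that, for every $M>0$, $W$ is tight in $\ell^\infty[-M,M]$ and $W_n$ converges weakly to $W$ there.
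\item[(A3)] For some $\beta\in(1,q)$ and $\delta^*>0$, we have $E\sup_{|v|\le c_n\delta}|W_n(v)|\le f_n(c_n\delta)$ for all $\delta\le\delta^*$ and large $n$, where $f_n(1)=O(1)$ and $u\mapsto u^{-\beta}f_n(c_nu)$ is decreasing.
\item[(A4)] For some $\delta>0$, $c_nE\sup_{|z-x|<\delta}|\Phi_n(z)-\Phi_0(z)|\to0$.
\item[(A5)] $\sup_{z\in I_n}|R_n(z)|=\op(1)$.
\end{description}
Let $Y(v):=W(v)+a|v|^q$ and $G:=\GCM_\R(Y)$, and set
\[
T_n:=c_n^\alpha\,[\theta_n(x)-\theta_0(x)],\qquad T^\pm:=p^{-1}\partial_\pm G(0).
\]
The remaining condition of WC, (A2), serves to ensure that linear perturbations of $Y$ have bounded sets of minimizers. We do not assume it, since this follows from the other conditions by Lemma~\ref{lem:growth}(c).

The first assertion of Theorem~3 of WC is that $T_n\indist T^-$. Section~\ref{sec:examples} shows that this can fail if any one of the following conditions is omitted.
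\begin{description}[style=multiline,leftmargin=1.2cm]
\item[(R1)] At least one of these holds: (a) the diagram version is used; (b) $\theta_0(x)\ge0$; (c) $\Delta_n(u)$ is $\op(1)$ uniformly over $J_n$, and is $\op(c_n^{-q})$ uniformly over those $u$ for which $\Phi_n^-(u)$ lies in a fixed neighborhood of $x$.
\item[(R2)] At least one of these holds: (a) with probability tending to one, $\Phi_n$ is strictly increasing on a fixed neighborhood of $x$; (b) almost every path of $W$ is, at each point, continuous from at least one side.
\item[(R3)] $G$ is almost surely differentiable at $0$.
\end{description}

\begin{thm}[Convergence in distribution]\label{thm:main}
Under (A1), (A3)--(A5), (R1) and (R2), $G$ is almost surely finite and, for every $\eta\in\R$,
\begin{equation}\label{eq:sandwich}
\liminf_n P(T_n>\eta)\ge P(T^->\eta),\qquad \liminf_n P(T_n<\eta)\ge P(T^+<\eta).
\end{equation}
If (R3) also holds, then
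\[
c_n^\alpha\,[\theta_n(x)-\theta_0(x)]\ \indist\ \Phi_0'(x)^{-1}\,\partial_-\GCM_\R\left\{v\mapsto W(v)+\frac{\pi_0(x)\Phi_0'(x)}{\alpha+1}|v|^{\alpha+1}\right\}(0).
\]
\end{thm}

The added conditions exclude little. Condition (R1b) covers densities and hazards. Condition (R1c) covers the identity transformation, and also the empirical distribution function of untied data when $c_n^q=o(n)$. Condition (R2b) holds whenever $\Gamma_n$ is right-continuous, because right-continuous functions form a closed subset of $\ell^\infty[-M,M]$. The need for a condition such as (R3) was recognized by \citet[Assumption~A6 and Proposition~2]{ah}. The assumptions of \citet{cjn} imply (R1c) and, by the next theorem, (R2) and (R3).

\section{Refined results for limit processes with stationary increments}\label{sec:stationary}

The other two assertions of Theorem~3 of WC concern the case in which $W(t+\cdot)-W(t)$ has the same distribution as $W$ for every $t$. In this case, nothing needs to be added except (R1).

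\begin{thm}[Stationary increments]\label{thm:stationary}
Suppose that (A1), (A3)--(A5) and (R1) hold and that $W$ has stationary increments.
\begin{enumerate}[(1),leftmargin=*]
\item For every $\alpha>0$, conditions (R2) and (R3) hold, so that $T_n\indist T^-$.
\item If $\alpha=1$, so that $\pi_0(x)=\theta_0'(x)$, then the minimizer below is almost surely unique and
\[
T_n\ \indist\ -\theta_0'(x)\argmin_{v\in\R}\left\{W(v)+\tfrac12\theta_0'(x)\Phi_0'(x)v^2\right\}.
\]
\item If $\alpha=1$ and $W=\kappa_0(x)^{1/2}W_0$ for a standard two-sided Brownian motion $W_0$, then
\[
T_n\ \indist\ \left[4\theta_0'(x)\kappa_0(x)/\Phi_0'(x)^2\right]^{1/3}Z,\qquad Z:=\argmin_{v\in\R}\{W_0(v)+v^2\}.
\]
\end{enumerate}
\end{thm}

\section{Examples showing that the added conditions are needed}\label{sec:examples}

All three examples are deterministic and use the graph version with $n\ge4$. Take $I=[0,2]$, $x=1$, $\Phi_0(z)=z$, $u_n=u_0=2$, $c_n=n$ and $\theta_0(z)=\vartheta+2(z-1)$ for a constant $\vartheta$. Then $\alpha=p=a=1$. Given $\Phi_n$ and a function $w_n$, put
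\[
\Gamma_n(z):=\vartheta\,\Phi_n(z)+(z-1)^2-1+n^{-2}w_n(n(z-1)).
\]
In each example, $\sup|\Phi_n-\Phi_0|\le4n^{-2}$, $|w_n(v)|\le4|v|$, and $w_n$ converges uniformly to a lower semi-continuous function $W$. Hence $W_n=w_n$, and the conditions of WC hold with $f_n(u)=4u$ and $\beta=3/2$. Moreover, $T_n$ is the left slope at $0$ of the GCM of
\[
F_n(s):=n^2\left[\Psi_n(1+s/n)-\vartheta\,(1+s/n)+1\right],\qquad |s|\le n.
\]
Each example violates exactly one of (R1)--(R3). We write $z_n:=1+1/n$.

\subsection*{Example 1: a jump of the transformation, violating (R1)}
Let $\vartheta=-1$ and $w_n=0$. Let $\Phi_n$ equal $z_n+4n^{-2}$ on $[z_n,z_n+4n^{-2}]$ and the identity elsewhere. Then $F_n(s)=-3+n(s-1)$ on $[1,1+4/n]$, and $F_n(s)=s^2$ elsewhere. The line $-1-2s$ lies below $F_n$ and meets it at $s=\pm1$, so $T_n=-2$. However, $T^-=T^+=0$. Since $W=0$ has stationary increments, (R1) is also needed in Theorem~\ref{thm:stationary}.

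\subsection*{Example 2: a value that is never used, violating (R2)}
Let $\vartheta=0$, $w_n(1)=-4$ and $w_n=0$ elsewhere. Let $\Phi_n$ equal $z_n+n^{-2}$ on $[z_n-n^{-2},z_n+n^{-2}]$ and the identity elsewhere. Since $z_n\notin I_n$, we have $F_n\ge0$. Also $F_n(s)=s^2$ near $0$, so $T_n=0$. However, $Y(1)=-3$ and $G(v)=-1-2v$ on $[-1,1]$, so $T^-=T^+=-2$.

\subsection*{Example 3: a kink at the origin, violating (R3)}
Let $\vartheta=0$, let $\Phi_n$ be the identity, and let $w_n(v)=|v+1/n|-1/n$. Then $F_n(s)=s^2+w_n(s)$ is convex and $T_n=1$. However, $G(v)=v^2+|v|$, so $T^-=-1$.

\section{Concluding remarks}\label{sec:conclusion}

A generalized Grenander-type estimator at a point maximizes a one-dimensional concave criterion, and this accounts for its limit distribution. The proof of Theorem~\ref{thm:main} never requires an infimum to be attained. For that reason, it needs neither semi-continuity of $\Gamma_n$ or $\Psi_n$ nor closedness of the range of $\Phi_n$. It also allows the limit distribution to have atoms. The lower-level results of WC for asymptotically linear estimators proceed by checking (A1)--(A3) with a Brownian limit. We have not revisited that step, whose output can be used directly in Theorem~\ref{thm:stationary}.

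{\small
\begin{thebibliography}{99}
\bibitem[Anevski and H\"ossjer(2006)]{ah} Anevski, D. and H\"ossjer, O. (2006). A general asymptotic scheme for inference under order restrictions. \emph{Ann. Statist.} 34, 1874--1930.
\bibitem[Balabdaoui et~al.(2011)]{balabdaoui} Balabdaoui, F., Jankowski, H., Pavlides, M., Seregin, A. and Wellner, J. (2011). On the Grenander estimator at zero. \emph{Statist. Sinica} 21. arXiv:0902.4453.
\bibitem[Brunk(1970)]{brunk} Brunk, H.~D. (1970). Estimation of isotonic regression. In \emph{Nonparametric Techniques in Statistical Inference}. Cambridge University Press.
\bibitem[Cattaneo et~al.(2024)]{cjn} Cattaneo, M.~D., Jansson, M. and Nagasawa, K. (2024). Bootstrap-assisted inference for generalized Grenander-type estimators. \emph{Ann. Statist.} 52. arXiv:2303.13598.
\bibitem[Cox(2022)]{cox} Cox, G.~F. (2022). A generalized argmax theorem. arXiv:2209.08793.
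\bibitem[Ferger(2023)]{ferger} Ferger, D. (2023). On semi-continuity and continuity of the smallest and largest minimizing point of real convex functions with applications in probability and statistics. arXiv:2306.08358.
\bibitem[Grenander(1956)]{grenander} Grenander, U. (1956). On the theory of mortality measurement, II. \emph{Skand. Aktuarietidskr.} 39, 125--153.
\bibitem[Groeneboom(1985)]{groeneboom} Groeneboom, P. (1985). Estimating a monotone density. In \emph{Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer}, Vol.~II. Wadsworth.
\bibitem[Hjort and Pollard(1993)]{hp} Hjort, N.~L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. arXiv:1107.3806.
\bibitem[Kim and Pollard(1990)]{kp} Kim, J. and Pollard, D. (1990). Cube root asymptotics. \emph{Ann. Statist.} 18, 191--219.
\bibitem[Pimentel(2014)]{pimentel} Pimentel, L.~P.~R. (2014). On the location of the maximum of a continuous stochastic process. \emph{J. Appl. Probab.} 51. arXiv:1207.4469.
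\bibitem[Prakasa Rao(1969)]{rao} Prakasa Rao, B.~L.~S. (1969). Estimation of a unimodal density. \emph{Sankhy\=a Ser. A} 31, 23--36.
\bibitem[Rockafellar(1970)]{rockafellar} Rockafellar, R.~T. (1970). \emph{Convex Analysis}. Princeton University Press.
\bibitem[van der Vaart and Wellner(1996)]{vw} van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem[Westling and Carone(2020)]{wc} Westling, T. and Carone, M. (2020). A unified study of nonparametric inference for monotone functions. \emph{Ann. Statist.} 48. arXiv:1806.01928.
\end{thebibliography}
}

\section*{Appendix}

We first state three elementary lemmas, which are proved after the theorems. The first describes the slopes of a minorant as maximizers.

\begin{lemma}\label{lem:dual}
Let $f:U\to\R$ have an affine minorant, let $g:=\GCM_U(f)$, and let $t$ be interior to the convex hull of $U$. Then $\Lambda(b):=\inf_{u\in U}\{f(u)-b(u-t)\}$ is concave, its maximum is $g(t)$, and its set of maximizers is $[\partial_-g(t),\partial_+g(t)]$.
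\end{lemma}

The other two lemmas express the conditions in local coordinates. They assume (A1), (A3)--(A5) and (R1), and hold for every sufficiently small fixed $\delta>0$. Define the following functions of $u\in U_n$:
\begin{align*}
v_n(u)&:=c_n[\Phi_n^-(u)-x], & s_n(u)&:=c_n[u-\Phi_n(x)],\\
e_n(u)&:=c_n^q\,\theta_0(x)\Delta_n(u), & \rho_n(u)&:=|v_n(u)|\wedge\delta c_n .
\end{align*}
Define also
\[
Y_n(v):=c_n^q\left\{\Gamma_n(x+v/c_n)-\Gamma_n(x)-\theta_0(x)\left[\Phi_n(x+v/c_n)-\Phi_n(x)\right]\right\}.
\]

\begin{lemma}\label{lem:phi}
Fix $M\ge1$ and $h>0$. Under (R2a), $h=0$ is also allowed.
\begin{enumerate}[(a),leftmargin=*]
\item Uniformly on $\{|v_n|\le M\}$, $s_n=pv_n+\op(1)$ and $e_n\ge-\op(1)$.
\item There is a constant $K$ such that, with probability tending to one, $|s_n|\le K\rho_n$ and $e_n\ge-\frac a8\rho_n^q$ on $\{|v_n|\ge1\}$.
\item With probability tending to one, $\Phi_n(x)$ is interior to the convex hull of $U_n$, and every interval $[v,v+h]\subseteq[-M,M]$ contains $v_n(u)$ for some $u\in U_n$ with $e_n(u)=0$.
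\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:growth}
Let $A_{n,M}$ be the event that $Y_n(v_n)\ge\frac a4\rho_n^q$ on $\{|v_n|>M\}$.
\begin{enumerate}[(a),leftmargin=*]
\item $Y_n$ converges weakly to $Y$ in $\ell^\infty[-M,M]$ for every $M$.
\item $\lim_{M\to\infty}\limsup_nP(A_{n,M}^c)=0$.
\item Almost surely, $Y(v)/|v|^q\to a$ as $|v|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
Define the concave functions
\[
L_n(\eta):=\inf_{u\in U_n}\left\{Y_n(v_n(u))+e_n(u)-\eta s_n(u)\right\},\qquad L(\eta):=\inf_{v\in\R}\left\{Y(v)-\eta pv\right\}.
\]
The expression in the first pair of braces equals
\[
c_n^q\left\{\Psi_n(u)-\Gamma_n(x)-\left[\theta_0(x)+c_n^{-\alpha}\eta\right]\left[u-\Phi_n(x)\right]\right\}.
\]
Thus, by Lemmas~\ref{lem:dual} and~\ref{lem:phi}(c), $T_n$ maximizes $L_n$ with probability tending to one. Since $Y$ is locally bounded and $q>1$, Lemma~\ref{lem:growth}(c) shows that $L$ and $G$ are almost surely finite. By Lemma~\ref{lem:dual}, the set of maximizers of $L$ is $[T^-,T^+]$. We claim that, for all $\eta,\eta'\in\R$,
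\begin{equation}\label{eq:key}
\liminf_nP\left(L_n(\eta')>L_n(\eta)\right)\ \ge\ P\left(L(\eta')>L(\eta)\right).
\end{equation}

The theorem follows from this claim. Indeed, if $\eta'>\eta$, concavity shows that $L_n(\eta')>L_n(\eta)$ implies $T_n>\eta$, and that $T^-\ge\eta'$ implies $L(\eta')>L(\eta)$. Hence $\liminf_nP(T_n>\eta)\ge P(T^-\ge\eta')$, and letting $\eta'\downarrow\eta$ gives the first inequality in \eqref{eq:sandwich}. The second follows in the same way with $\eta'\uparrow\eta$. Under (R3), $T^-=T^+$ almost surely, and \eqref{eq:sandwich} is convergence in distribution.

To prove \eqref{eq:key}, let $h_M:=0$ if (R2a) holds and $h_M:=1/M$ otherwise. For $y\in\ell^\infty[-M,M]$, put
\[
\underline\ell_M(y,\eta):=\inf_{|v|\le M}\{y(v)-\eta pv\},\qquad
\overline\ell_M(y,\eta):=\inf_B\,\sup_{v\in B}\,\{y(v)-\eta pv\},
\]
where $B$ ranges over the closed intervals of length $h_M$ in $[-M,M]$. Both functionals are $1$-Lipschitz in $y$. At $y=Y$, both tend almost surely to $L(\eta)$ as $M\to\infty$. For $\overline\ell_M$ with $h_M>0$, this uses the one-sided continuity in (R2b).

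Fix $M\ge1$ so large that $\frac a8M^{q-1}\ge K|\eta'|$. Lemma~\ref{lem:phi}(a) and (c) give
\[
L_n(\eta)\le\overline\ell_M(Y_n,\eta)+\op(1).
\]
On the intersection of $A_{n,M}$ with the event in Lemma~\ref{lem:phi}(b), once $\delta c_n\ge M$, every term of the infimum $L_n(\eta')$ with $|v_n|>M$ is at least
\[
\tfrac a8\rho_n^q-K|\eta'|\rho_n\ \ge\ 0\ =\ Y_n(0)\ \ge\ \underline\ell_M(Y_n,\eta').
\]
Lemma~\ref{lem:phi}(a) applies to the remaining terms, so
\[
L_n(\eta')\ge\underline\ell_M(Y_n,\eta')-\op(1)\quad\text{on }A_{n,M}.
\]
By Lemma~\ref{lem:growth}(a) and the portmanteau theorem for open sets, the left side of \eqref{eq:key} is therefore at least
\[
P\left(\underline\ell_M(Y,\eta')>\overline\ell_M(Y,\eta)+1/M\right)-\limsup_nP(A_{n,M}^c).
\]
Letting $M\to\infty$, we obtain \eqref{eq:key} from Fatou's lemma and Lemma~\ref{lem:growth}(b).
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:stationary}]
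\emph{Part (1).} We first show that $W$ has continuous paths, which gives (R2b). By tightness, the law of $W$ in $\ell^\infty[-M,M]$ has a separable support $S_M$ of probability one. Its members are lower semi-continuous, because such functions form a closed set of probability one. The discontinuities of a lower semi-continuous function form a meager set. By Baire's theorem, the members of a countable dense subset of $S_1$ thus have a common continuity point in $(-1,1)$, and by uniform approximation all members of $S_1$ are continuous there. Tight laws on $\ell^\infty[-M,M]$ are determined by their finite-dimensional marginals \citep[Lemma~1.5.3]{vw}, so stationarity makes $W$ almost surely continuous at any given $t$. The functions continuous at $t$ then form a closed set of probability one, which must contain $S_M$. As $t$ is arbitrary, $S_M$ consists of continuous functions.

For (R3), consider a path with $\partial_-G(0)<\partial_+G(0)$, and take a rational $b$ strictly between these slopes. For some $\varepsilon>0$ and all $v$,
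\[
Y(v)-bv\ \ge\ G(v)-bv\ \ge\ G(0)+\varepsilon|v|.
\]
By Lemma~\ref{lem:dual}, the left side has infimum $G(0)$. A minimizing sequence must tend to $0$, so $G(0)=Y(0)=0$. Since $a|v|^q=o(|v|)$ at $0$, for some integer $m\ge1$ the path belongs to $H_0$, where
\[
H_t:=\left\{W(t+v)-W(t)>bv\ \text{ whenever }0<|v|\le1/m\right\}.
\]
For fixed $(b,m)$, the events $H_t$ with $t\in[0,1/m]$ are pairwise disjoint and equally probable, so each has probability zero. A countable union over $(b,m)$ gives (R3). Theorem~\ref{thm:main} now yields $T_n\indist T:=T^-$.

\emph{Part (2).} We complete the square, as in \citet{groeneboom} and \citet[Corollary~1]{ah}. The uniqueness step is a variant of an argument of \citet{pimentel}. Put $k:=\theta_0'(x)$, and let $\xi^-(\eta)$ and $\xi^+(\eta)$ be the smallest and largest minimizers of
\[
Y(v)-\eta pv=W(v)+\tfrac12kp\,(v-\eta/k)^2-p\eta^2/(2k).
\]
These exist by continuity and Lemma~\ref{lem:growth}(c). By stationarity, $\xi^\pm(\eta)$ is distributed as $\xi^\pm(0)+\eta/k$. For $\eta>0$, adding the inequalities that express the minimality of $\xi^+(0)$ and $\xi^-(\eta)$ gives $\xi^+(0)\le\xi^-(\eta)$. Letting $\eta\downarrow0$ shows that $\xi^+(0)$ is stochastically no larger than $\xi^-(0)$. Hence, for each $\eta$, $\xi^-(\eta)=\xi^+(\eta)=:\xi(\eta)$ almost surely.

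Since $T$ maximizes $L$,
\[
L(\eta)\le L(T)\le Y(\xi(\eta))-Tp\,\xi(\eta)=L(\eta)-(T-\eta)\,p\,\xi(\eta).
\]
Thus $\xi(\eta)>0$ implies $T\le\eta$, and $T<\eta$ implies $\xi(\eta)\ge0$. It follows that
\[
P(-k\xi(0)<\eta)\le P(T\le\eta)\quad\text{and}\quad P(T<\eta)\le P(-k\xi(0)\le\eta)
\]
for every $\eta$, so $T$ is distributed as $-k\xi(0)$.

\emph{Part (3).} Write $\kappa:=\kappa_0(x)$. The case $\kappa=0$ is trivial. Otherwise, $\lambda:=[4\kappa/(kp)^2]^{1/3}$ satisfies $(\kappa\lambda)^{1/2}=\frac12kp\lambda^2$. By Brownian scaling and reflection, $v\mapsto Y(-\lambda v)$ is distributed as a positive multiple of $v\mapsto W_0(v)+v^2$. Hence $-k\xi(0)$ is distributed as $k\lambda Z=(4k\kappa/p^2)^{1/3}Z$.
\end{proof}

\subsection*{Proofs of the lemmas}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:dual}]
As an infimum of affine functions, $\Lambda$ is concave. A line lies below $f$ if and only if it lies below $g$. Therefore $\Lambda(b)$ is the greatest height at $t$ of a line of slope $b$ lying below $g$, or $-\infty$ if there is no such line. This height is at most $g(t)$, with equality exactly when $b$ is the slope of a supporting line of $g$ at $t$.
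\end{proof}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:phi}]
Take $\delta$ so small that $N:=[x-2\delta,x+2\delta]$ lies in the neighborhoods appearing in the assumed conditions, $\Phi_0(N)\subset(0,u_0)$, and $p/2\le\Phi_0'\le2p$ on $N$. By (A4), $\epsilon_n:=c_n\sup_N|\Phi_n-\Phi_0|=\op(1)$. With probability tending to one, therefore, $\Phi_n(N)\subseteq U_n$ and $\Phi_n(x-\delta)<\Phi_n(x)<\Phi_n(x+\delta)$. We work on this event, which gives the first claim of (c).

Suppose $|v_n(u)|\le\delta c_n$, and let $z:=\Phi_n^-(u)$. Since $\Phi_n(z-)\le u\le\Phi_n(z)$ and $\Phi_0$ is continuous on $N$,
\[
\left|s_n(u)-c_n[\Phi_0(z)-\Phi_0(x)]\right|\le2\epsilon_n .
\]
This gives the expansion of $s_n$ in (a), and also $|s_n|\le2p\rho_n+2\epsilon_n$. If instead $|v_n(u)|>\delta c_n$, then $|s_n|\le c_nu_n=(u_n/\delta)\rho_n$. The bound on $s_n$ in (b) follows.

Under (R1a) or (R1b), $e_n\ge0$. Under (R1c), $e_n$ is uniformly $\op(1)$ on $\{|v_n|\le\delta c_n\}$, and uniformly $\op(c_n^q)$ on the complement, where $\rho_n=\delta c_n$. This gives the bounds on $e_n$ in (a) and (b).

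For the second claim of (c), take $u:=\Phi_n(x+(v+h)/c_n)$. For large $n$, $u\in U_n$, $e_n(u)=0$ and $v_n(u)\le v+h$. If $2\epsilon_n<ph/2$, then $u>\Phi_n(x+v/c_n)$, so $v_n(u)\ge v$. If $h=0$ and $\Phi_n$ is strictly increasing on $N$, then $v_n(u)=v$.
\end{proof}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:growth}]
We have $Y_n(v)=W_n(v)+c_n^qD(v/c_n)$, where
\[
D(h):=\int_{\Phi_0(x)}^{\Phi_0(x+h)}\left[\theta_0(\Phi_0^-(u))-\theta_0(x)\right]du .
\]
As $h\to0$, a change of variables gives $D(h)=\int_x^{x+h}[\theta_0(z)-\theta_0(x)]\Phi_0'(z)\,dz=[a+o(1)]|h|^q$. Together with (A1), this proves (a). By monotonicity of $\theta_0$, $D$ is non-increasing to the left of $0$ and non-decreasing to the right. So, for small $\delta\le\delta^*/2$,
\[
D(h)\ge\tfrac a2\,(|h|\wedge\delta)^q\quad\text{whenever }x+h\in I .
\]
Thus $A_{n,M}$ occurs if $|W_n(v_n)|\le\frac a4\rho_n^q$ on $\{|v_n|>M\}$.

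By (A3), there is a constant $C$ such that, for large $n$,
\begin{equation}\label{eq:moment}
E\sup_{|v|\le r}|W_n(v)|\le f_n(1)\,r^\beta\le Cr^\beta\quad\text{for }1\le r\le2\delta c_n .
\end{equation}
For $M\ge1$, apply the Markov inequality on each shell $2^jM<|v|\le2^{j+1}M$ with $2^jM<\delta c_n$. The probability that $|W_n(v)|>\frac a4|v|^q$ for some $M<|v|\le\delta c_n$ is at most
\[
\sum_{j\ge0}\frac{4C\,(2^{j+1}M)^\beta}{a\,(2^jM)^q}=O(M^{\beta-q}).
\]
For the range $|v_n|>\delta c_n$, note that by Lemma~\ref{lem:phi}(c), with probability tending to one, $I_n$ has a point within $1/c_n$ of $x$. Comparing $R_n(x)$ with the value of $R_n$ at that point gives
\[
c_n^{-q}\sup_{u\in U_n}|W_n(v_n(u))|\ \le\ 2\sup_{I_n}|R_n|+c_n^{-q}\sup_{|v|\le1}|W_n(v)|\ =\ \op(1)
\]
by (A5) and \eqref{eq:moment}. This is less than $\frac a4\delta^q$ with probability tending to one, which proves (b).

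Finally, (A1), \eqref{eq:moment} and the portmanteau theorem give $E\sup_{|v|\le r}|W(v)|\le Cr^\beta$ for all $r\ge1$. The series $\sum_{j\ge0}2^{-jq}\sup_{|v|\le2^{j+1}}|W(v)|$ therefore has finite mean, so its terms tend to zero almost surely. This proves (c).
\end{proof}

\end{document}
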